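\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}^s_{p,q}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}

\title[Besov spaces from good grids]{Classical Besov spaces come from good grids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B35, 46E35, 30H25}
\keywords{atomic decomposition, Besov space, homogeneous space, good grid}

\begin{document}

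\begin{abstract}
Smania proved that the Besov spaces of small smoothness on a compact homogeneous space are the Besov spaces of a good grid. We give a short proof in the full range of parameters. Both inclusions follow from one device: convert most of a function into atoms of the desired kind, and carry the remainder to a finer level. We also give a short proof of his criterion for a grid of intervals to induce an exotic Besov space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Using only step functions as atoms, Smania \cite{S1} attached Besov spaces to any finite measure space with a suitable sequence of partitions. In \cite{S2} he showed that this construction recovers the classical Besov spaces of a compact homogeneous space, and that it also produces new spaces. We reprove both facts by elementary arguments that use no result of \cite{S1} or \cite{S2}.

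\subsection{Good grids}
Let $(I,m)$ be a probability space and write $|E|=m(E)$. By a \emph{grid} we mean a sequence $\cP=(\cP^k)_{k\ge0}$ of finite partitions of $I$, modulo null sets, into sets of positive measure called \emph{cubes}, such that each cube of level $k+1$ lies in a cube of level $k$, its parent. The grid is \emph{good} if it generates the $\sigma$-algebra and there are $\hat\theta,\theta\in(0,1)$ with
\[
\hat\theta\le |P|/|Q|\le\theta\qquad\text{whenever $Q$ is the parent of $P$.}
\]
In all our grids $\max_{Q\in\cP^k}|Q|$ decays exponentially.

\subsection{The Besov space of a grid}
Fix $1\le p<\infty$, $0<q\le\infty$ and $s>0$. The \emph{Souza atom} of a set $Q$ is $a_Q=|Q|^{s-1/p}1_Q$. The space $\B(\cP)$ consists of the sums
\begin{equation}\label{rep}
f=\sum_{k\ge0}\sum_{Q\in\cP^k}c_Qa_Q
\quad\text{with}\quad
\Big\|\Big(\big(\textstyle\sum_{Q\in\cP^k}|c_Q|^p\big)^{1/p}\Big)_{k}\Big\|_{\ell^q}<\infty .
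\end{equation}
The last quantity is the \emph{cost} of the representation, and the norm of $f$ (a quasi-norm if $q<1$) is the infimum of the costs. The series over $k$ converges absolutely in $L^p$.

We write $\lesssim$ and $\approx$ for inequalities up to constants that do not depend on functions, cubes, levels, or the integer $N$ appearing below. We use Young's inequality in the form
\begin{equation}\label{young}
\Big\|\Big(\sum_j\tau^{|k-j|}b_j\Big)_k\Big\|_{\ell^q}\lesssim\|b\|_{\ell^q}
\qquad(0<\tau<1,\ b_j\ge0).
\end{equation}
For $q<1$ it follows from $(\sum x_j)^q\le\sum x_j^q$.

\subsection{Results and earlier work}
Besov spaces on the homogeneous spaces of Coifman and Weiss \cite{CW} were introduced by Han and Sawyer \cite{HS} and by Han, Lu and Yang \cite{HLY}, who decomposed them into H\"older atoms. Part I proves the main result of \cite{S2}.

\medskip
\noindent\emph{On a compact homogeneous space, and for small $s>0$, the Besov space of Han, Lu and Yang equals $\B(\cP)$ for a good grid $\cP$ of Christ cubes.}
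\medskip

The precise statement is Theorem \ref{main}, which is \cite[Proposition 2.5]{S2}. The proof in \cite{S2} makes a Whitney decomposition of each cube and builds a H\"older partition of unity on it. It then applies two results of \cite{S1}: a general theorem on exchanging one class of atoms for another, and a characterisation by piecewise H\"older atoms. Here all of this is replaced by Lemma \ref{carry} and two explicit splittings of a function. The same lemma gives independence of the grid, from which we recover the theorem of \cite{S2} on the martingale spaces of Gu and Taibleson \cite{GT}.

Several ingredients are borrowed. Piecewise H\"older functions serve as an intermediate class in \cite{S1,S2}, and Christ's small boundary estimate \cite{C} is the geometric input in \cite{S2} too. Lemma \ref{carry} is a multiscale form of the successive approximation used to prove the open mapping theorem. Step function descriptions of Euclidean Besov spaces go back to de Souza \cite{dS}, DeVore and Popov \cite{DP} and Oswald \cite{O}. The last two works use direct and inverse approximation inequalities, and Cao and Qiu \cite{CQ} use similar estimates for Haar expansions on self-similar sets. We need no such inequalities.

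Part II proves the criterion for exotic spaces \cite[Proposition 7.1]{S2}. The plan of counting how many levels of one grid occur in a single level of another is Smania's. We implement it with finite sums of indicator functions instead of Haar series, and the example $x\mapsto x^2$ replaces his appeal to the rigidity of expanding circle maps.

\bigskip
\addtocontents{toc}{\protect\contentsline{section}{\textbf{I. CARRY THE REMAINDER.}}{}{}}
\centerline{\bf I. CARRY THE REMAINDER.}

\section{A carrying lemma}

A \emph{scale} is a sequence $X=(X_k)_{k\ge0}$ of normed spaces contained in $L^p$ such that $\|g\|_p\lesssim\tau^k\|g\|_{X_k}$ for some $\tau<1$. Let $\Sigma(X)$ be the space of sums $f=\sum_kf_k$ with $f_k\in X_k$ and $(\|f_k\|_{X_k})_k\in\ell^q$. We give it the infimum of these $\ell^q$ norms.

\begin{lemma}\label{carry}
Let $X,Y$ be scales. Suppose that there are integers $N\ge1$, $n\ge0$ and a constant $K$ such that, for every $k$, each $g\in X_k$ can be written as $g=y+r$ with
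\[
\|y\|_{Y_{k+n}}\le K\|g\|_{X_k},\qquad \|r\|_{X_{k+N}}\le\tfrac12\|g\|_{X_k}.
\]
Then $\Sigma(X)\subset\Sigma(Y)$ continuously.
\end{lemma}

\begin{proof}
Let $f=\sum f_k\in\Sigma(X)$ and put $r_k=0$ for $k<0$. For $k=0,1,\dots$ in turn, set $g_k=f_k+r_{k-N}\in X_k$ and split $g_k=y_k+r_k$. By induction,
\[
\|g_k\|_{X_k}\le\sum_{0\le i\le k/N}2^{-i}\|f_{k-iN}\|_{X_{k-iN}} .
\]
By \eqref{young}, the $\ell^q$ norms of $(\|g_k\|_{X_k})_k$ and $(\|y_k\|_{Y_{k+n}})_k$ are at most a constant times that of $(\|f_k\|_{X_k})_k$. All the series converge absolutely in $L^p$, so $\sum y_k=\sum g_k-\sum r_k=f$.
\end{proof}

\section{Besov spaces on compact homogeneous spaces}

\subsection{Homogeneous spaces and their grids}
Let $I$ be a compact quasi-metric space with a non-atomic doubling Borel probability measure $m$. Let $\beta(x,y)$ be the infimum of the measures of the balls containing $x$ and $y$. By Mac\'ias and Segovia \cite{MS}, $\beta$ is a quasi-metric, and there are $\gamma>0$ and a metric $d$ such that
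\begin{equation}\label{reg}
|B(x,r)|\approx r\quad(0<r\le1),\qquad d\approx\beta^\gamma .
\end{equation}
From now on balls are taken with respect to $\beta$, and Lipschitz constants with respect to $d$. We fix any $\gamma$ and $d$ satisfying \eqref{reg}, and use nothing else about the space.

\begin{definition}
A grid $\cP$ is \emph{$\eta$-adapted}, where $\eta>0$, if there are $\lambda\in(0,1)$, $c>0$ and points $z_Q\in Q$ such that, for all $Q\in\cP^k$ and $t>0$,
\begin{gather}
B(z_Q,c\lambda^k)\subset Q,\qquad \diam_\beta Q\lesssim\lambda^k,\label{size}\\
m\{x\in Q:\beta(x,I\setminus Q)\le t\lambda^k\}\lesssim t^\eta|Q|.\label{layer}
\end{gather}
The distance to the empty set is $\infty$.
\end{definition}

Christ's theorem \cite[Theorem 11]{C} provides an $\eta$-adapted grid for some $\eta>0$. In any such grid $|Q|\approx\lambda^k$, so it becomes good if we keep only the levels divisible by a large integer. By \eqref{layer}, a cube differs from its interior by a null set. We may therefore take the cubes to be open. Cubes of the same level are then disjoint, and an element of $L^p$ has at most one continuous representative on each cube.

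\subsection{The space of Han, Lu and Yang}
Fix $A$ such that $\overline Q\subset B(z_Q,A\lambda^k)$ for all $k$ and $Q\in\cP^k$. A \emph{block} for $Q\in\cP^k$ is a function $b_Q\colon I\to\mathbb C$ supported in this ball, with
\[
|b_Q|\le|Q|^{s-1/p},\qquad |b_Q(x)-b_Q(x')|\le|Q|^{s-1/p-\gamma}\beta(x,x')^\gamma\quad(x,x'\in I).
\]
For $0<s<\gamma$, the space $B_{HLY}(s,p,q)$ and its norm are given by \eqref{rep} with arbitrary blocks $b_Q$ in place of the atoms $a_Q$. This is the atomic form of the Besov space of \cite{HLY}. As in \cite{S2}, we take it as the definition.

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\cP$ be an $\eta$-adapted grid, $1\le p<\infty$ and $0<q\le\infty$. If $0<s<\gamma$ and $sp<\eta$, then
\[
B_{HLY}(s,p,q)=\B(\cP),
\]
with equivalent norms.
\end{theorem}

\begin{proof}
We use three scales.
\begin{itemize}
\item $S_k$ consists of the sums $g=\sum_{Q\in\cP^k}c_Qa_Q$, with norm $(\sum|c_Q|^p)^{1/p}$. This norm is comparable to $\lambda^{-ks}\|g\|_p$.
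\item $H_k$ consists of the sums $\sum_{Q\in\cP^k}c_Qb_Q$ of multiples of blocks, with norm $\inf(\sum|c_Q|^p)^{1/p}$.
\item $X_k$ consists of the functions $g$ that are Lipschitz on each cube of level $k$. Let $M_kg$ be the step function equal to
\[
M_Q=\sup_Q|g|+\lambda^{k\gamma}\Lip(g|_Q)
\]
on $Q\in\cP^k$, and put $\|g\|_{X_k}=\lambda^{-ks}\|M_kg\|_p$.
\end{itemize}
Then $\Sigma(S)=\B(\cP)$ and $\Sigma(H)=B_{HLY}(s,p,q)$. We show that both equal $\Sigma(X)$.

\medskip\noindent\emph{Step I: $\Sigma(S)$ and $\Sigma(H)$ embed in $\Sigma(X)$.}
For $g\in S_k$ we have $M_kg=|g|$, so $\|g\|_{X_k}\approx\|g\|_{S_k}$. For a block we have $M_kb_Q\lesssim\lambda^{k(s-1/p)}1_{Q^*}$, where $Q^*$ is the union of the cubes of level $k$ meeting $B(z_Q,A\lambda^k)$. A ball of radius $C\lambda^k$ contains boundedly many cubes of level $k$, by \eqref{reg}. Hence $|Q^*|\lesssim\lambda^k$ and the sets $Q^*$ have bounded overlap. Therefore
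\[
\Big\|\sum_Qc_Qb_Q\Big\|_{X_k}^p\lesssim\lambda^{-k}\sum_Q|c_Q|^p|Q^*|\lesssim\sum_Q|c_Q|^p .
\]
In particular $H$ is indeed a scale.

\medskip
In the next two steps, $g\in X_k$ and $j=k+N$, with $N\geq1$ to be chosen.

\medskip\noindent\emph{Step II: $\Sigma(X)\subset\Sigma(S)$.}
Freeze $g$ on the cubes of level $j$:
\[
y=\sum_{P\in\cP^j}g(z_P)1_P,\qquad r=g-y .
\]
Since $|y|\le M_kg$, we have $\|y\|_{S_j}\lesssim\lambda^{-Ns}\|g\|_{X_k}$. Let $P\in\cP^j$ lie in $Q\in\cP^k$. On $P$ the function $r$ vanishes at $z_P$ and has Lipschitz constant at most $\lambda^{-k\gamma}M_Q$. As $\diam_dP\lesssim\lambda^{j\gamma}$, this gives $M_jr\lesssim\lambda^{N\gamma}M_kg$, and so
\[
\|r\|_{X_j}\lesssim\lambda^{N(\gamma-s)}\|g\|_{X_k}.
\]
Since $s<\gamma$, Lemma \ref{carry} applies for large $N$, with $n=N$.

\medskip\noindent\emph{Step III: $\Sigma(X)\subset\Sigma(H)$.}
Cut $g$ off near the boundary of each $Q\in\cP^k$:
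\[
u_Q(x)=\min\{1,\lambda^{-j\gamma}d(x,I\setminus Q)\},\qquad y=\sum_{Q\in\cP^k}u_Qg,\qquad r=g-y,
\]
where $u_Qg$ is zero outside $Q$. By the product rule, on $Q$ both $u_Qg$ and $r=(1-u_Q)g$ are bounded by $M_Q$ and have Lipschitz constant at most
\[
\lambda^{-j\gamma}\sup_Q|g|+\Lip(g|_Q)\le\lambda^{-j\gamma}M_Q .
\]
For $u_Qg$ this Lipschitz bound holds on all of $I$, because $u_Q(x)\le\lambda^{-j\gamma}d(x,x')$ when $x'\notin Q$. Thus $u_Qg=c_Qb_Q$ for a block $b_Q$, with $c_Q=C\lambda^{-N\gamma}|Q|^{1/p-s}M_Q$. It follows that $\|y\|_{H_k}\lesssim\lambda^{-N\gamma}\|g\|_{X_k}$.

The same bounds give $M_jr\le2M_Q$ on $Q$. Moreover $r$ vanishes on a cube $P\subset Q$ of level $j$ unless $u_Q<1$ somewhere on $P$. In that case
\begin{equation}\label{near}
P\subset\{x\in Q:\beta(x,I\setminus Q)\le C\lambda^N\lambda^k\}.
\end{equation}
By \eqref{layer} this set has measure $\lesssim\lambda^{N\eta}|Q|$. So $\|M_jr\|_p\lesssim\lambda^{N\eta/p}\|M_kg\|_p$, that is,
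\begin{equation}\label{small}
\|r\|_{X_j}\lesssim\lambda^{N(\eta/p-s)}\|g\|_{X_k}.
\end{equation}
Since $sp<\eta$, Lemma \ref{carry} applies for large $N$, with $n=0$.
\end{proof}

\subsection{Independence of the grid}

\begin{remark}[Relabelling]\label{relabel}
Suppose that the cubes of level $k$ have measure $\approx\ell_k$, where $\ell_{k+1}/\ell_k$ stays in a compact subset of $(0,1)$. Take as the new level $n$ the first old level with $\ell_k\le2^{-n}$; repetitions are allowed. The new cubes of level $n$ have measure $\approx2^{-n}$, and $\B$ is unchanged up to an equivalent norm. Indeed, a step function $g$ of level $k$ costs $\approx\ell_k^{-s}\|g\|_p$. It is also a step function at a level of the other labelling whose cubes have comparable measure. When we move the terms of a representation to these levels, in either direction, each level receives boundedly many terms.
\end{remark}

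The following is \cite[Proposition 2.3]{S2}. It does not require $s<\gamma$.

\begin{proposition}\label{indep}
If $\cP$ and $\cP'$ are $\eta$-adapted and $sp<\eta$, then $\B(\cP)=\B(\cP')$ with equivalent norms.
\end{proposition}

\begin{proof}
By Remark \ref{relabel} we may assume $\lambda=1/2$ for both grids. Now let $X_k$ consist of the functions constant on each $Q\cap Q'$, with $Q\in\cP^k$ and $Q'\in\cP'^k$. Put $M_kg=\operatorname{ess\,sup}_Q|g|$ on $Q\in\cP^k$, and $\|g\|_{X_k}=\lambda^{-ks}\|M_kg\|_p$. Clearly $\B(\cP)\subset\Sigma(X)$.

Given $g\in X_k$ and $j=k+N$, let $y=g$ on those cubes of $\cP'^j$ that lie in a single cube of $\cP^k$, and $y=0$ elsewhere. Then $y$ is a step function for $\cP'^j$, of cost $\lesssim\lambda^{-Ns}\|g\|_{X_k}$. The remainder $r=g-y$ lies in $X_j$, and $M_jr\le M_kg$. If $r$ is not zero on $P\in\cP^j$, where $P\subset Q\in\cP^k$, then $P$ meets a cube of $\cP'^j$ not contained in $Q$. So \eqref{near} holds, and hence so does \eqref{small}. Lemma \ref{carry} gives $\Sigma(X)\subset\B(\cP')$. The other inclusion is symmetric.
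\end{proof}

\section{Recalibrated martingale Besov spaces}

Let $\cP$ be any good grid. A \emph{recalibration} \cite{GT} is a good grid $\cG$ made of cubes of $\cP$, such that $|Q|\approx\ell_k=\max_{P\in\cG^k}|P|$ for $Q\in\cG^k$ and $\ell_{k+1}/\ell_k$ stays in a compact subset of $(0,1)$. Let $E_k$ be the conditional expectation with respect to $\cG^k$, with $E_{-1}=0$, and let $\Delta_k=E_k-E_{k-1}$. The space $B_{GT}(s,p,q)$ consists of the $f\in L^1$ for which $\|(\ell_k^{-s}\|\Delta_kf\|_p)_k\|_{\ell^q}$ is finite.

Count $I$ as a cube and put $\rho(x,y)=\inf\{|Q|:x,y\in Q\in\cP\}$. After discarding a null set and identifying points that no cube separates, $\rho$ is an ultrametric whose balls are the cubes. So \eqref{reg} holds with $\beta=d=\rho$ and $\gamma=1$. We obtain \cite[Theorem 3.2]{S2}, for every $s<1/p$.

\begin{corollary}
For $0<s<1/p$ we have $B_{GT}(s,p,q)=\B(\cG)$, and this is the space $B_{HLY}(s,p,q)$ of $(I,\rho,m)$. It does not depend on the recalibration.
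\end{corollary}

\begin{proof}
If $f\in B_{GT}(s,p,q)$, then $f=\sum\Delta_kf$ is a representation in $\B(\cG)$ of comparable cost. Conversely, let $f=\sum f_j$ be a representation in $\B(\cG)$. Since $\Delta_kf_j=0$ for $j<k$,
\[
\ell_k^{-s}\|\Delta_kf\|_p\le2\sum_{j\ge k}(\ell_j/\ell_k)^s\,\ell_j^{-s}\|f_j\|_p ,
\]
and \eqref{young} gives the first equality.

A cube $Q$ has $\rho$-diameter at most $|Q|$ and lies at distance at least $|Q|$ from its complement. Hence, after relabelling, every recalibration satisfies \eqref{size} and \eqref{layer} with $\eta=1$. Apply Theorem \ref{main} and Proposition \ref{indep}.
\end{proof}

\bigskip
\addtocontents{toc}{\protect\contentsline{section}{\textbf{II. COUNT THE LEVELS.}}{}{}}
\centerline{\bf II. COUNT THE LEVELS.}

\section{Quasisymmetric grids}

In this part $I=[0,1]$ with Lebesgue measure, $0<s<1/p$ and $1\le q\le\infty$. Intervals are closed and nondegenerate. Every grid is a good grid of intervals with $\cP^0=\{I\}$ in which each interval has two children. Every grid is also \emph{quasisymmetric}, meaning that adjacent intervals of the same level have comparable lengths.

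Let $h$ be the increasing homeomorphism of $I$ that takes $\cP$ to the dyadic grid $\mathcal D$. The \emph{level} $k(J)$ of an arbitrary interval $J$ is the least $k$ such that $J$ contains an interval of $\cP^k$. From the dyadic case,
\begin{equation}\label{dy}
2^{-k(J)}\le|h(J)|<4\cdot2^{-k(J)} .
\end{equation}
So at most five intervals of $\cP^{k(J)}$ meet $J$. They are consecutive, they cover $J$, and one lies in $J$. Hence all of them have length $\approx|J|$. Following the grid intervals that contain a common point of $J$ and $J'$, we get
\begin{equation}\label{lev}
\hat\theta^{\,n}\lesssim|J'|/|J|\lesssim\theta^n\qquad\text{if }J\cap J'\neq\emptyset\text{ and }n=k(J')-k(J)\ge0 .
\end{equation}
Thus two intervals that meet have comparable lengths exactly when their levels differ by a bounded amount.

For coefficients $c=(c_J)$ indexed by intervals, put
\[
[c]_\cP=\Big\|\Big(\big(\textstyle\sum_{k(J)=k}|c_J|^p\big)^{1/p}\Big)_k\Big\|_{\ell^q}.
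\]
A bounded change in the level of each coefficient changes this by a bounded factor. For a finite family $\cJ$ of intervals, $[\cJ]_\cP$ denotes the value when $c$ is the indicator of $\cJ$.

\begin{lemma}\label{upper}
For any two grids $\cP,\cP'$ we have $\big\|\sum_{J\in\cP'}c_Ja_J\big\|_{\B(\cP)}\lesssim[c]_\cP$.
\end{lemma}

\begin{proof}
Up to a null set, $J$ is the disjoint union of the maximal intervals of $\cP$ that it contains. Let $\cW_n(J)$ consist of those of level $k(J)+n$. There are at most two, since the middle one of three would have its parent inside $J$. We have
\[
\sum_Jc_Ja_J=\sum_{n\ge0}\ \sum_J\sum_{P\in\cW_n(J)}c_J\,(|P|/|J|)^{1/p-s}a_P .
\]
Fix $n$ and $P$. The intervals $J\in\cP'$ with $P\in\cW_n(J)$ are nested and have the same $k(J)$. They have comparable lengths by \eqref{lev}, so their number is bounded. By \eqref{lev} again, the $n$th term costs $\lesssim\theta^{n(1/p-s)}[c]_\cP$, and we sum over $n$. The same estimate for $|c_J|$ justifies the rearrangement.
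\end{proof}

\begin{lemma}\label{lower}
Let $\cJ\subset\cP$ be a finite family with disjoint interiors, and let $J^-$ be the left child of $J$. Then $f=\sum_{J\in\cJ}a_{J^-}$ satisfies $[\cJ]_\cP\lesssim\|f\|_{\B(\cP)}$.
\end{lemma}

\begin{proof}
Take a representation $f=\sum f_j$, with $f_j=\sum_{P\in\cP^j}c_Pa_P$. On $J\in\cJ\cap\cP^k$ the function $\sum_{j\le k}f_j$ is constant, while $f$ equals $|J^-|^{s-1/p}$ on one child and $0$ on the other. Therefore
\[
1\lesssim|J|^{-s}\sum_{j>k}\|f_j\|_{L^p(J)}\le\sum_{j>k}\theta^{(j-k)s}\Big(\sum_{P\in\cP^j,\,P\subset J}|c_P|^p\Big)^{1/p}.
\]
Take the $\ell^p$ norm over $J\in\cJ\cap\cP^k$, use Minkowski's inequality, and apply \eqref{young}.
\end{proof}

\section{Exotic spaces for \texorpdfstring{$p\neq q$}{p different from q}}

We mark the objects attached to two grids by $\circ$ and $\star$.

\begin{theorem}\label{exotic}
For $p\ne q$ the following are equivalent.
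\begin{itemize}
\item[A.] $\B(\cP_\circ)\subset\B(\cP_\star)$.
\item[B.] $\B(\cP_\circ)=\B(\cP_\star)$.
\item[C.] $h_\star\circ h_\circ^{-1}$ is bi-Lipschitz.
\end{itemize}
\end{theorem}

\begin{proof}
Condition C is symmetric in the two grids, and it can be tested on dyadic intervals. By \eqref{dy} it says that $k_\star-k_\circ$ is bounded on $\cP_\circ$. In that case $[c]_\star\approx[c]_\circ$ for coefficients indexed by $\cP_\circ$, and Lemma \ref{upper} gives A. By symmetry C implies B, and B trivially implies A. It remains to show that A implies C.

\medskip\noindent\emph{Step I. If C fails, then for every $n$ some $\cP_\circ^k$ contains $n$ intervals with distinct values of $k_\star$. The same holds with the grids exchanged.}

Suppose that $k_\star$ takes fewer than $n$ values on each $\cP^k_\circ$. Its values on adjacent intervals differ by at most a constant $C$, by \eqref{lev}. So any two of its values on $\cP_\circ^k$ differ by at most $Cn$. The $2^k$ lengths $|h_\star(Q)|$, $Q\in\cP_\circ^k$, add up to $1$, so one is at least $2^{-k}$ and one is at most $2^{-k}$. By \eqref{dy}, $|k_\star(Q)-k|\le Cn+2$ for all these $Q$, and C holds.

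\medskip\noindent\emph{Step II. If A holds, then $[\cJ]_\star\lesssim[\cJ]_\circ$ for every finite $\cJ\subset\cP_\star$ with disjoint interiors.}

Each space $\B$ is the quotient of a Banach space of coefficients by the kernel of a bounded map into $L^p$. It is therefore complete and continuously embedded in $L^p$, and the inclusion in A is continuous by the closed graph theorem. For $f$ as in Lemma \ref{lower}, the two lemmas give
\[
[\cJ]_\star\lesssim\|f\|_{\B(\cP_\star)}\lesssim\|f\|_{\B(\cP_\circ)}\lesssim[\{J^-:J\in\cJ\}]_\circ\approx[\cJ]_\circ .
\]
The last step uses $|J^-|\approx|J|$ and \eqref{lev}.

\medskip\noindent\emph{Step III.} Suppose that A holds and C fails. If $p<q$, let $\cJ$ consist of $n$ intervals of one level of $\cP_\star$ with distinct values of $k_\circ$. Step II gives $n^{1/p}\lesssim n^{1/q}$.

If $q<p$, take $n$ intervals $Q\in\cP_\circ^k$ with distinct values of $k_\star$. In each choose an interval $J\in\cP_\star$ of level $k_\star(Q)$, and let $\cJ$ be the family of these $J$. By \eqref{lev}, $|J|\approx|Q|$, and so $k_\circ(J)-k$ is bounded. Step II gives $n^{1/q}\lesssim n^{1/p}$.

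In both cases we have a contradiction for large $n$.
\end{proof}

\begin{corollary}
Let $\cP_\star^k$ be the partition of $[0,1]$ at the points $(i/2^k)^2$. If $p\ne q$, then neither of $\B(\cP_\star)$ and the space $B_{HLY}(s,p,q)$ of $[0,1]$ contains the other.
\end{corollary}

\begin{proof}
The intervals of $\cP_\star^k$ have lengths $(2i+1)4^{-k}$, $0\le i<2^k$. Adjacent lengths differ by a factor of at most $3$, and a child has between $1/4$ and $3/4$ of the length of its parent. So Theorem \ref{exotic} applies to $\cP_\star$ and $\mathcal D$, and $h_\star(x)=\sqrt x$ is not Lipschitz. Finally, $\B(\mathcal D)=B_{HLY}(s,p,q)$ by Theorem \ref{main} with $\gamma=\eta=1$.
\end{proof}

\begin{remark}
The hypothesis $p\neq q$ is necessary, as shown in \cite[Section 8]{S2}. For the grids of this part it can be seen from Lemma \ref{upper}: when $p=q$, the quantity $[c]_\cP$ is the $\ell^p$ norm of $c$ and does not depend on $\cP$.
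\end{remark}

\end{document}
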